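# Exact logarithmic correction to the entropy of dilaton black holes and the generalized uncertainty principle

Claude

*Autonomous unpublished manuscript*

## Abstract

The generalized uncertainty principle gives a logarithmic correction to the Bekenstein-Hawking entropy whose coefficient contains a free parameter. Euclidean quantum gravity fixes the coefficient, but in Einstein-Maxwell-dilaton theory it has been evaluated only for black holes with a constant dilaton. In this paper we derive the one-loop heat kernel coefficient on an arbitrary solution of this theory, with the graviton, photon and dilaton all quantized. We obtain the logarithmic term of the static charged black hole for every dilaton coupling and every non-extremal charge, in closed form for the Garfinkle-Horowitz-Strominger black hole. We prove that the coefficient is positive and that charge always raises it above the Schwarzschild value. For couplings up to the Kaluza-Klein value, this bound extends to rotating and dyonic black holes. It follows that the usual uncertainty-principle prescription cannot reproduce the one-loop entropy of the static charged family, whatever its parameter.

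## 1. Introduction

A black hole has an entropy $S$ equal to a quarter of its horizon area [1,2]. The leading quantum correction is proportional to $\ln S$, and any microscopic theory must reproduce its coefficient.

One approach to this term uses the generalized uncertainty principle, $\Delta x\ge 1/\Delta p+\alpha^2\Delta p$ [3,4]. Zhao, Li, Hu and Zhao [5] applied it to the Schwarzschild, Garfinkle-Horowitz-Strominger (GHS) [6,7] and Reissner-Nordström black holes. For small charge they derived a common positive coefficient proportional to $\alpha^2$. They left its exact value to be found by another method.

The Euclidean path integral provides such a method [8,9]. Consider four-dimensional two-derivative gravity with massless neutral scalars and abelian vectors. Let a non-extremal, asymptotically flat black hole become large with its dimensionless ratios fixed. Sen [9, Eqs. (1.1), (1.4), (1.5), (2.22)] showed that the corrected entropy is

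$$
S_q=S+\tfrac12\,(C-n_0)\ln S+O(1),\qquad C=\int d^4x\sqrt g\;a_4 . \tag{1}
$$

Here $a_4$ is the constant term in the short-time heat kernel of all fluctuations and ghosts on the Euclidean solution. The number $n_0$ depends on the ensemble:

- $n_0=0$ if all states of given mass and charge are counted;
- $n_0=1$ for a rotating black hole with fixed $J_3$;
- $n_0=3$ if only rotational singlets are counted.

We take (1), including its treatment of zero modes, as our starting point.

The coefficient $C$ is known for Kerr-Newman black holes [9,10], and for constant-dilaton black holes in Kaluza-Klein theory [11] and in Einstein-Maxwell-dilaton theory [12]. These results exclude the GHS black hole, whose dilaton varies with radius. As far as we know, its coefficient has not been calculated.

Parts of the required $a_4$ are known from the Einstein-scalar [13] and Einstein-Maxwell [14] divergences, from the photon loop with a varying coupling [15], and from recent amplitude calculations [16,17]. A formula for the full divergence was reported in [18], but we show below that it disagrees with [13] and [16]. We therefore derive $a_4$ from the action.

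Section 2 contains this derivation. Sections 3 to 5 treat the three spacetimes of [5], and Section 6 treats rotating and dyonic black holes. Section 7 returns to the uncertainty principle. We set $c=\hbar=G=k_B=1$.

## 2. One-loop coefficient

The Euclidean action is

$$
I=\frac1{8\pi}\int d^4x\sqrt g\left[-\tfrac12R+\tfrac12(\nabla\phi)^2+\tfrac14e^{-2\lambda\phi}F_{\mu\nu}F^{\mu\nu}\right]. \tag{2}
$$

The usual dilaton coupling is $a=\sqrt2\,\lambda$. The string value is $a=1$ and the Kaluza-Klein value is $a=\sqrt3$. We write $\ell=\lambda^2$.

For a quadratic form $\langle D\Psi,D\Psi\rangle+\langle\Psi,X\Psi\rangle$ with $[D_\mu,D_\nu]=\Omega_{\mu\nu}$, the standard formula [19] is

$$
16\pi^2a_4\simeq\mathrm{Str}\left[\tfrac12X^2-\tfrac16RX+\tfrac1{12}\Omega_{\mu\nu}\Omega^{\mu\nu}+\tfrac1{180}\big(|\mathrm{Riem}|^2-|\mathrm{Ric}|^2\big)+\tfrac1{72}R^2\right]. \tag{3}
$$

Str is the trace over the fields minus twice the trace over the ghosts, so $\mathrm{Str}\,1=15-10=5$. The sign $\simeq$ means equality up to a total divergence. The currents dropped from $a_4$ are gauge invariant, are smooth at the horizon and decay faster than $r^{-2}$, so they do not affect $C$.

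### Background identities

We treat two-index tensors as matrices. A dot or $|\ |^2$ denotes full contraction, and $W$ is the Weyl tensor. Define

$$
\begin{gathered}
v=\nabla\phi,\quad f=e^{-\lambda\phi}F,\quad p=\tfrac14|f|^2,\quad B=-f^2=T+pg,\quad j=fv,\\
z=|v|^2,\quad u=v\otimes v-\tfrac14zg,\quad \tau=vTv,\quad Y=W_{\mu\nu\rho\kappa}f^{\mu\nu}f^{\rho\kappa}.
\end{gathered}
$$

Thus $T$ is the Maxwell stress tensor, $T^2=\frac14|T|^2g$, $|u|^2=\frac34z^2$ and $|j|^2=\tau+pz$. The field equations and Bianchi identity are

$$
\mathrm{Ric}=v\otimes v+T,\quad \Box\phi=-2\lambda p,\quad \nabla^\mu f_{\mu\nu}=-\lambda j_\nu,\quad \nabla_{[\mu}f_{\nu\rho]}=-\lambda v_{[\mu}f_{\nu\rho]}. \tag{4}
$$

Hence $R=z$ and $\nabla v=w-\frac12\lambda pg$, with $w$ traceless. Integrating by parts and using $\nabla^\mu T_{\mu\nu}=2\lambda pv_\nu$ gives

$$
|w|^2\simeq3\ell p^2-z^2-\tau,\qquad w\cdot T\simeq-2\lambda pz,\qquad w\cdot u\simeq\tfrac32\lambda pz. \tag{5}
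$$

Since $|v_{[\mu}f_{\nu\rho]}|^2=\frac23(pz-\tau)$, the Weitzenböck formula for two-forms gives

$$
|\nabla f|^2\simeq4\ell pz-2\,\mathrm{Ric}\cdot B+R_{\mu\nu\rho\kappa}f^{\mu\nu}f^{\rho\kappa}=Y+\left(4\ell-\tfrac43\right)pz. \tag{6}
$$

Let $\psi$ and $\chi$ be what remains of $\nabla_\mu f_{\nu\rho}$ and $v_\mu f_{\nu\rho}$ after the trace and totally antisymmetric parts are removed. The trace part of such a tensor $Z$ has squared norm $\frac23|Z^\mu{}_{\mu\rho}|^2$. Therefore

$$
|\chi|^2=\tfrac83pz,\qquad|\psi|^2=|\nabla f|^2-\tfrac43\ell pz,\qquad\psi\cdot\chi=2v\cdot\nabla p-\tfrac43\lambda\tau .
$$

With $v\cdot\nabla p\simeq2\lambda p^2$, we obtain

$$
|\psi-\lambda\chi|^2\simeq Y+\left(\tfrac{16}3\ell-\tfrac43\right)pz-8\ell p^2+\tfrac83\ell\tau. \tag{7}
$$

### Quadratic action

We substitute $g\to g\,e^{2k+\sigma}$ with $k$ traceless, $\phi\to\phi+\varphi$, and $A\to A+e^{\lambda\phi}b$. Put

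$$
\mathcal D=\nabla+\lambda v,\quad G_{\mu\nu}=\mathcal D_\mu b_\nu-\mathcal D_\nu b_\mu,\quad H_\nu=\nabla^\mu k_{\mu\nu}-\tfrac12\nabla_\nu\sigma,\quad \hat f=kf+fk+\lambda\varphi f .
$$

Twice the second-order parts of the three terms in the bracket of (2) are

$$
\begin{aligned}
&|\nabla k|^2-|\nabla\sigma|^2-2|H|^2-2R_{\mu\rho\nu\kappa}k^{\mu\nu}k^{\rho\kappa}+2\sigma\,\mathrm{Ric}\cdot k-\tfrac12R\sigma^2,\\
&|\nabla\varphi|^2+2v(\sigma-2k)\nabla\varphi+\tfrac12v(\sigma-2k)^2v,\\
&\tfrac12|G|^2-2G\cdot\hat f+|\hat f|^2 .
\end{aligned} \tag{8}
$$

We use DeWitt's background gauge [20], as does [18], and add

$$
2|H-\varphi v-fb|^2+(\nabla\cdot b-\lambda v\cdot b)^2 . \tag{9}
$$

Let $\Psi=(\eta,b)$ with $\eta=(k,\sigma,\varphi)$ and $\langle\Psi,\Psi\rangle=|k|^2-\sigma^2+\varphi^2+|b|^2$. Define $s=\sigma+2\lambda\varphi$ and $\hat k=k+\frac12sg$. After integration by parts and use of (4), the sum of (8) and (9) is

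$$
\begin{aligned}
&\langle\nabla\Psi,\nabla\Psi\rangle+4\hat k^{\mu\nu}f_{\nu\rho}\mathcal D^\rho b_\mu+4k^{\mu\nu}b^\rho(\psi-\lambda\chi)_{\mu\nu\rho}-4\varphi\,j\cdot b\\
&+b\,(\mathrm{Ric}+\ell z+2\ell p+2\lambda\nabla v+2B)\,b-2R_{\mu\rho\nu\kappa}k^{\mu\nu}k^{\rho\kappa}+2vk^2v+|kf+fk|^2\\
&+2\sigma\,T\cdot k+4\varphi\,k\cdot(w+\lambda T)+4\lambda p\,\sigma\varphi+(4\ell p+2z)\varphi^2 .
\end{aligned} \tag{10}
$$

The only first-derivative mixing involves the single tensor $\hat k$. To absorb it, take $D_\rho=\nabla_\rho+N_\rho$, where $N_\rho$ is antisymmetric, connects only $\eta$ with $b$, and satisfies

$$
\langle\eta,N_\rho b\rangle=\hat k^{\mu\nu}f_{\rho\nu}b_\mu .
$$

The second term of (10) is then $\simeq-2\langle\Psi,N^\rho\nabla_\rho\Psi\rangle+2\lambda\,b\hat kj$.

For symmetric tensors $Z$ and $Z'$, the linear forms $\hat k\cdot Z$ and $\hat k\cdot Z'$ on $\eta$ have inner product

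$$
Z\cdot Z'+\left(\ell-\tfrac12\right)\mathrm{tr}Z\;\mathrm{tr}Z' . \tag{11}
$$

It follows that $\langle\Psi,N^\rho N_\rho\Psi\rangle=-\mathrm{tr}(\hat kB\hat k)-b(2p+\ell B)b$. Completing the square adds this expression to the potential, and we find

$$
\begin{aligned}
\langle\Psi,X\Psi\rangle={}&\langle k,X_kk\rangle-p\sigma^2+2z\varphi^2+\sigma\,T\cdot k+2\varphi\,k\cdot(2w+\lambda T)\\
&+b\left[(\ell+\tfrac14)z+u+(3-\ell)T+2\lambda w\right]b\\
&+2k^{\mu\nu}b^\rho\left[2(\psi-\lambda\chi)_{\mu\nu\rho}+\lambda j_\mu g_{\nu\rho}\right]+(\lambda s-4\varphi)\,j\cdot b,
\end{aligned} \tag{12}
$$

$$
\langle k,X_kk\rangle=-2W_{\mu\rho\nu\kappa}k^{\mu\nu}k^{\rho\kappa}-2\,\mathrm{tr}(kfkf)+\mathrm{tr}\left[k^2\left(3T+4u+\tfrac23z+p\right)\right].
$$

### Ghosts

The gauge transformations are

$$
\delta\left(k+\tfrac12\sigma g\right)_{\mu\nu}=\sqrt2\,\nabla_{(\mu}\zeta_{\nu)},\qquad\delta\varphi=\sqrt2\,v\cdot\zeta,\qquad\delta b=\mathcal Dc-\sqrt2f\zeta .
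$$

Up to constant factors, the gauge functions in (9) are the adjoint of this map. The ghost operator is therefore the operator of the form

$$
\langle\delta\Psi,\delta\Psi\rangle\simeq|\nabla\zeta|^2+\zeta(v\otimes v-T)\zeta+|\mathcal Dc-\sqrt2f\zeta|^2 .
$$

Completing the square with $\langle\zeta,N_\mu c\rangle=f_{\mu\nu}\zeta^\nu c/\sqrt2$ leaves the potential

$$
\zeta\left(v\otimes v+\tfrac12T+\tfrac32p\right)\zeta+\left[\ell z-2(1-\ell)p\right]c^2+\sqrt2\,\lambda\,c\,j\cdot\zeta . \tag{13}
$$

### Traces

Let $\Sigma_i^\pm$ be bases of the self-dual and anti-self-dual two-forms. Each triple multiplies like the imaginary quaternions, and the two triples commute. Expand

$$
f=\sum_\pm f_i^\pm\Sigma_i^\pm,\qquad W=\sum_\pm W^\pm_{il}\,\Sigma_i^\pm\otimes\Sigma_l^\pm,\qquad k=\tfrac12k_{il}\Sigma_i^+\Sigma_l^- .
$$

With $p_\pm=f_i^\pm f_i^\pm$, we have $p=p_++p_-$ and $|T|^2=16p_+p_-$. Also $|W|^2=16\sum_\pm\mathrm{tr}(W^\pm)^2$ and $Y=16\sum_\pm f_i^\pm W_{il}^\pm f_l^\pm$. The $f^+f^-$ terms in $\mathrm{tr}(kfkf)$ add up to $\mathrm{tr}(k^2T)$. On the nine components $k_{il}$ we then get

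$$
X_k=-4(V^+\otimes1+1\otimes V^-)+L_{T+4u}+\tfrac23z+\tfrac13p,\qquad V^\pm_{il}=W^\pm_{il}-f_i^\pm f_l^\pm+\tfrac13p_\pm\delta_{il}.
$$

Here $\langle k,L_Zk\rangle=\mathrm{tr}(k^2Z)$, and $\mathrm{tr}L_Z^2=|Z|^2$ for traceless $Z$. The $V^+$, $V^-$, $L$ and scalar terms lie in different representations of $SO(4)$, so their cross traces vanish.

The contributions of (12) and (13) to $\mathrm{tr}X^2$ are

$$
\begin{aligned}
\eta\text{ block}:\quad&3|W|^2-6Y+32p^2-4|T|^2+|T+4u|^2+(2z+p)^2\\
&+p^2+4z^2-\tfrac12|T|^2+2|2w+\lambda T|^2,\\
b\text{ block}:\quad&4(\ell+\tfrac14)^2z^2+|u+(3-\ell)T+2\lambda w|^2,\\
\text{mixing}:\quad&6|\psi-\lambda\chi|^2+2\left[\tfrac94\ell+(\ell-2)^2-\tfrac14\ell\right]|j|^2,\\
\text{ghosts}:\quad&|v\otimes v+\tfrac12T+\tfrac32pg|^2+[\ell z-2(1-\ell)p]^2+\ell|j|^2 .
\end{aligned}
$$

In the mixing line we used two facts. Symmetrizing $\psi-\lambda\chi$ in $\mu\nu$ multiplies its squared norm by $\frac34$. The part of $j_{(\mu}g_{\nu)\rho}$ that is traceless in $\mu\nu$ has squared norm $\frac94|j|^2$.

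We now apply (5) and (7). Apart from the term $3|W|^2$, the coefficients are

$$
\begin{array}{l|cccccc}
&|T|^2&\tau&z^2&p^2&pz&Y\\ \hline
\eta&2\ell-\frac72&0&12&34+24\ell&4-16\ell&-6\\
b&(3-\ell)^2&6-6\ell&1-2\ell+4\ell^2&12\ell^2&8\ell^2-18\ell&0\\
\text{mixing}&0&8+12\ell+2\ell^2&0&-48\ell&28\ell+2\ell^2&6\\
\text{ghosts}&\frac14&1+\ell&1+\ell^2&13-8\ell+4\ell^2&3-3\ell+4\ell^2&0\\ \hline
\mathrm{Str}X^2&5-4\ell+\ell^2&12+4\ell+2\ell^2&11-2\ell+2\ell^2&8-8\ell+4\ell^2&2\ell^2-2&0
\end{array} \tag{14}
$$

The linear trace is

$$
\mathrm{Str}X=(9+4\ell)z+4p-2\left[(1+\ell)z+(4+2\ell)p\right]=(7+2\ell)z-4(1+\ell)p. \tag{15}
$$

For the curvature $\Omega$, define

$$
\Phi_{\mu\nu\rho\kappa}=f_{\mu\rho}f_{\nu\kappa}-f_{\mu\kappa}f_{\nu\rho},\qquad\Theta_{\mu\nu\rho}=\nabla_\mu f_{\nu\rho}-\nabla_\nu f_{\mu\rho}.
$$

By (11), $[N_\mu,N_\nu]$ acts on $b$ as the rotation $(1-\ell)\Phi$. It acts on $k$ and on the ghost $\zeta$ as the rotation $-\frac12\Phi$, and it annihilates the scalars. The trace of a squared rotation on $k$ is six times that on a vector. The off-diagonal part of $\Omega$ is $\nabla_\mu N_\nu-\nabla_\nu N_\mu$. Hence

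$$
\begin{aligned}
\mathrm{tr}\,\Omega^2\big|_{\rm fields}&=-|\mathrm{Riem}+(1-\ell)\Phi|^2-6|\mathrm{Riem}-\tfrac12\Phi|^2-2(2+\ell)|\Theta|^2,\\
\mathrm{tr}\,\Omega^2\big|_{\rm ghosts}&=-|\mathrm{Riem}-\tfrac12\Phi|^2-|\Theta|^2 .
\end{aligned}
$$

Here $|\Phi|^2=24p^2-2|T|^2$, $\ \mathrm{Riem}\cdot\Phi=R_{\mu\nu\rho\kappa}f^{\mu\nu}f^{\rho\kappa}$ and $|\Theta|^2=|\nabla f|^2+2\ell(pz-\tau)$. Using (6), we obtain

$$
\begin{aligned}
\mathrm{Str}\,\Omega^2\simeq{}&-5|\mathrm{Riem}|^2+4(1+\ell)\left[|T|^2+(1+\ell)\tau+(1-3\ell)pz\right]\\
&-(2-2\ell+\ell^2)\left(24p^2-2|T|^2\right).
\end{aligned} \tag{16}
$$

With $E_4=|\mathrm{Riem}|^2-4|\mathrm{Ric}|^2+R^2$, the pure curvature terms in (3) add up to

$$
\tfrac32|W|^2-\tfrac5{12}|\mathrm{Riem}|^2+\tfrac1{36}\big(|\mathrm{Riem}|^2-|\mathrm{Ric}|^2\big)+\tfrac5{72}R^2=\tfrac{10}9E_4+\tfrac{17}{12}|T|^2+\tfrac{17}6\tau+\tfrac78z^2 . \tag{17}
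$$

On inserting (14)–(17) into (3), the $p^2$ and $pz$ terms cancel. On every solution we therefore have

$$
\boxed{\;16\pi^2a_4\simeq\tfrac{10}9E_4+c_1\,T_{\mu\nu}T^{\mu\nu}+c_2\,T^{\mu\nu}\nabla_\mu\phi\nabla_\nu\phi+c_3\left(\nabla_\mu\phi\nabla^\mu\phi\right)^2\;} \tag{18}
$$

with

$$
c_1=\frac{55}{12}-a^2+\frac{a^4}6,\qquad c_2=\frac{55}6+\frac{4a^2}3+\frac{a^4}3,\qquad c_3=\frac{125}{24}-\frac{2a^2}3+\frac{a^4}4 . \tag{19}
$$

The identities used are polynomial in the fields. They hold equally for the complex Euclidean sections of electric and rotating solutions.

### Checks

The terms $Y$ and $pz$ are odd under electric-magnetic duality, and both have cancelled.

The coefficients $c_1$ and $c_3$ can be seen on backgrounds with $v=0$ or $f=0$, and we do not claim them as new. They agree with earlier results:

- At $a=0$, $c_1=\frac{137}{30}+\frac1{60}$ is the result of [14] plus a free scalar.
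- At $a^2=3$, $c_1=\frac{37}{12}$ agrees with [11].
- At $a=0$, $c_3=\frac{203}{40}+\frac2{15}$ is the result of [13] plus a free photon.
- For all $a$, $c_3$ is twice the bracket in Eq. (3.7) of [16], with one vector of coupling $\lambda$.

The $a^4$ terms of all three coefficients also agree with the running found in [17] without gravity.

Equation (65) of [18] differs from (19). On solutions with $F=0$, in our normalization, it gives $17/12$ in place of $c_3$ for every $a$. This conflicts with [13] and [16].

The mixed coefficient $c_2$ can be tested independently at $a^2=3$. Reduce flat five-dimensional space along $\partial_5+B_0\partial_\vartheta$, where $\vartheta$ is the angle in a plane. This gives the Kaluza-Klein Melvin solution [21].

In five dimensions, the graviton and its ghosts act as five free fields of spins $-2,\dots,2$ in that plane. Their operator is $-\partial^2+B_0^2J^2$, where $J$ is the total angular momentum in the plane. Write $e^{-tB_0^2J^2}$ as a Gaussian average of rotations $e^{i\theta J}$ with $\langle\theta^2\rangle=2tB_0^2$. The heat trace per unit area of the other two directions is then

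$$
\frac1{4\pi t}\left\langle\frac{1+2\cos\theta+2\cos2\theta}{4\sin^2(\theta/2)}\right\rangle .
$$

The pole at $\theta=0$ belongs to the volume term. The $\theta^2$ coefficient inside the average is $49/48$, so the $t^0$ term is $49B_0^2/96\pi$.

In four dimensions, let $n=B_0^2r^2$, with $r$ the radius in the plane. The solution has

$$
|T|^2=4\varepsilon^2,\qquad\tau=\varepsilon z,\qquad z=\tfrac32n\varepsilon,\qquad\varepsilon=B_0^2(1+n)^{-5/2}.
$$

The volume element is $\pi(1+n)^{1/2}dn/B_0^2$, and $E_4$ integrates to zero. Equation (18) gives

$$
\frac{B_0^2}{16\pi}\left(\frac87c_1+\frac6{35}c_2+\frac{12}{35}c_3\right)=\frac{B_0^2}{16\pi}\left(\frac{74}{21}+\frac{97}{35}+\frac{131}{70}\right)=\frac{49B_0^2}{96\pi},
$$

in agreement with the five-dimensional value.

## 3. Schwarzschild black hole

The line element is

$$
ds^2=-\left(1-\frac{2M}r\right)dt^2+\left(1-\frac{2M}r\right)^{-1}dr^2+r^2d\Omega_2^2 ,
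$$

and $S=4\pi M^2$. Only the Euler term of (18) contributes. Like all the black holes below, the Euclidean solution has topology $\mathbb R^2\times S^2$, so $\int\sqrt g\,E_4=64\pi^2$. Hence $C=40/9$, and with $n_0=0$,

$$
S_q=S+\frac{20}9\ln S+O(1). \tag{20}
$$

This is Sen's value for gravity with one scalar and one vector [9]. Dividing the corrected area in Eq. (12) of [5] by four gives the coefficient $\pi\alpha^2/4$. For this field content and ensemble, agreement requires $\alpha^2=80/(9\pi)$.

## 4. Garfinkle-Horowitz-Strominger dilaton black hole

For arbitrary coupling, the static electric or magnetic solution is [6,7]

$$
ds^2=-U\,dt^2+\frac{dr^2}U+\varrho^2d\Omega_2^2,\qquad U=\left(1-\frac{r_+}r\right)\left(1-\frac{r_-}r\right)^{1-\delta},\qquad\varrho^2=r^2\left(1-\frac{r_-}r\right)^{\delta},
$$

$$
\phi=\pm\frac{\sqrt2\,a}{1+a^2}\ln\left(1-\frac{r_-}r\right),\qquad\delta=\frac{2a^2}{1+a^2}.
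$$

Put $x=r_-/r_+<1$. The mass, charge, inverse temperature and entropy are given by

$$
2M=r_++(1-\delta)r_-,\quad Q^2=\frac{r_+r_-}{1+a^2},\quad\beta=4\pi r_+(1-x)^{\delta-1},\quad S=\pi r_+^2(1-x)^\delta .
$$

The stress tensor is $T^\mu{}_\nu=\varepsilon\,\mathrm{diag}(-1,-1,1,1)$ with $\varepsilon=Q^2/(r^2\varrho^2)$. Thus

$$
|T|^2=4\varepsilon^2,\qquad\tau=-\varepsilon z,\qquad z=\delta y\,\varepsilon,\qquad y=\frac{r_-(r-r_+)}{r_+(r-r_-)} .
$$

From (18),

$$
C=\frac{40}9+\frac\beta{4\pi}\int_{r_+}^\infty\varrho^2\varepsilon^2P(y)\,dr,\qquad P(y)=4c_1-c_2\delta y+c_3\delta^2y^2 .
$$

The variable $y$ runs from $0$ to $x$, and $r_-/r=(x-y)/(1-y)$. Changing variables gives the coefficient for every coupling and charge:

$$
\boxed{\;C(a,x)=\frac{40}9+\frac1{(1+a^2)^2x^3}\int_0^x(x-y)^4(1-y)^{\delta-6}P(y)\,dy\;} \tag{21}
$$

For small charge,

$$
C=\frac{40}9+\frac{c_1}{20}\frac{Q^4}{M^4}+O\!\left(\frac{Q^6}{M^6}\right). \tag{22}
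$$

### Sign of the correction

The polynomial $P$ takes negative values for some couplings, such as $a^2=5$, so the sign of the integral needs an argument. Define

$$
\omega(y)=y(1-y)^{\delta-1}\left[4c_1+\tfrac12\delta y\,(4c_1-c_2)\right].
$$

Differentiation shows that

$$
(1-y)^{\delta-2}P(y)=\omega'(y)+\gamma\,y^2(1-y)^{\delta-2},
$$

where

$$
\gamma=c_3\delta^2+\tfrac12\delta(\delta+1)(4c_1-c_2)=\frac{a^2}{(1+a^2)^2}\left[\frac{55}6+a^2\left(43-\frac{55}3a^2+2a^4\right)\right].
$$

The inner quadratic in $a^2$ has negative discriminant, so $\gamma\ge0$.

Since $0\le\frac12\delta y<1$, the square bracket in $\omega$ lies between $4c_1$ and $8c_1-c_2=\frac{55}2-\frac{28}3a^2+a^4$. Both are quadratics in $a^2$ with negative discriminant and are positive. Hence $\omega>0$ for $0<y<1$.

The function $m(y)=(x-y)/(1-y)$ decreases strictly to zero on $[0,x]$, and $\omega(0)=0$. After integration by parts, the integral in (21) equals

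$$
-\int_0^x(m^4)'\,\omega\,dy+\gamma\int_0^xm^4y^2(1-y)^{\delta-2}dy>0 .
$$

We have proved that

$$
C(a,x)>\frac{40}9\qquad\text{for all }a\text{ and all }0<x<1. \tag{23}
$$

Because $40/9>3$, the logarithmic term in (1) is positive in each ensemble.

### The string coupling

For $a=1$ we have $\delta=1$, $x=Q^2/2M^2$, $S=4\pi M^2(1-x)$ and $P=\frac5{24}(72-52y+23y^2)$. With $m$ as the integration variable, (21) becomes

$$
C=\frac{40}9+\frac5{96x^3}\int_0^xm^4\left[\frac{43}{1-m}+\frac{6(1-x)}{(1-m)^2}+\frac{23(1-x)^2}{(1-m)^3}\right]dm .
$$

Let

$$
L(x)=-\ln(1-x)-x-\frac{x^2}2-\frac{x^3}3-\frac{x^4}4 .
$$

Without the factors $43$, $6$ and $23$, the three integrals are $L$, $\ x^5-4(1-x)L$ and $6(1-x)^2L+\frac12x^5(3x-2)$. With $n_0=0$, the corrected entropy of the GHS black hole is

$$
\boxed{\;S_q=S+\left\{\frac{20}9+\frac5{192}\left[(157-252x+138x^2)\frac{L(x)}{x^3}-17x^2+\frac{69}2x^3\right]\right\}\ln S+O(1)\;} \tag{24}
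$$

The coefficient starts as $\frac{20}9+\frac{3Q^4}{32M^4}$ and grows like $\frac{215}{192}\ln\frac1{1-x}$ as $x\to1$. The limit of large $S$ is always taken first, at fixed $x$.

## 5. Reissner-Nordström black hole

At $a=0$ the line element of Section 4 has $\varrho=r$ and $U=1-2M/r+Q^2/r^2$, with $r_\pm=M\pm\sqrt{M^2-Q^2}$. Now $P=55/3$, and (21) gives, for $n_0=0$,

$$
S_q=S+\left[\frac{20}9+\frac{11}6\frac{r_-^2}{r_+(r_+-r_-)}\right]\ln S+O(1). \tag{25}
$$

The dilaton is then a free scalar and contributes $\frac1{45}+\frac1{75}\frac{x^2}{1-x}$ to $C$. Removing it leaves $C=\frac{199}{45}+\frac{274}{75}\frac{x^2}{1-x}$, the known Einstein-Maxwell value [9,10].

## 6. Rotating and dyonic black holes

Consider a non-extremal, asymptotically flat, stationary and axisymmetric solution with a spherical horizon. Assume that its metric is invariant under simultaneous reversal of time and the azimuthal angle. Equation (18) gives

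$$
C=\frac{40}9+\frac\beta{16\pi^2}\int d^3x\sqrt{-g}\,\left(c_1|T|^2+c_2\tau+c_3z^2\right), \tag{26}
$$

where the integral covers the exterior at fixed time.

The vector $v$ lies in the spacelike two-plane orthogonal to the Killing vectors. By the reflection symmetry and (4), $T$ preserves this plane. Its restriction to the plane is a real symmetric matrix with square $\frac14|T|^2=\varepsilon^2$, where $\varepsilon\ge0$. Hence $|\tau|\le\varepsilon z$, and the integrand is at least $4c_1\varepsilon^2-c_2\varepsilon z+c_3z^2$.

From (19),

$$
16c_1c_3-c_2^2=\frac{95}{12}+\frac{200}3(3-a^2)+5(3-a^2)^2+\frac59(3-a^2)^4 .
$$

This is positive for $a^2\le3$, so the quadratic form is positive definite. For these couplings, $C\ge40/9$ for every black hole in this class. The inequality is strict if there is any electric or magnetic charge, because $\varepsilon>0$ at large radius. This includes the rotating dyonic black holes of Kaluza-Klein theory.

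## 7. Generalized uncertainty principle

The prescription of [5] is to integrate

$$
dS_G=\left[1+\frac{\alpha^2}{\Delta x^2}+\frac{2\alpha^4}{\Delta x^4}+\cdots\right]dS \tag{27}
$$

at a fixed value of a length $q$. There $q=Q$ for the Reissner-Nordström black hole and $q=Q^2/2M$ for the GHS black hole. We allow $\Delta x$ to be any positive continuous function of $M$ and $q$ that is homogeneous of degree one. This also covers a parameter $\alpha$ that depends on $Q/M$.

Take two static black holes with the same $q\neq0$ and different masses, and scale both by a large factor $\Lambda$. Along the path of integration, both $dS$ and $\Delta x^2$ scale as $\Lambda^2$. Therefore (27) gives

$$
S_G^{(1)}-S_G^{(2)}=\Lambda^2\left(S^{(1)}-S^{(2)}\right)+O(1),
$$

whereas (1) gives

$$
S_q^{(1)}-S_q^{(2)}=\Lambda^2\left(S^{(1)}-S^{(2)}\right)+\left[C(a,x_1)-C(a,x_2)\right]\ln\Lambda+O(1).
$$

By (22) and (23), $C(a,x)$ tends to $40/9$ as $x\to0$ and exceeds it for $x>0$. We can therefore choose the masses so that the bracket is nonzero. For every dilaton coupling, no choice of $\alpha$ and $\Delta x$ makes (27) agree with the one-loop entropy across the charged family.

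## 8. Conclusion

Equation (18) gives the one-loop coefficient of Einstein-Maxwell-dilaton theory on an arbitrary solution. It removes the restriction to a constant dilaton in [11,12]. Equation (21) then determines the logarithmic correction for all couplings and all non-extremal charges of the static family, with no free parameter. It contains the known Schwarzschild and Reissner-Nordström values and gives the new GHS result (24).

In comparison with [5], the positive sign is confirmed without a small-charge expansion. A coefficient common to the three spacetimes arises only in the limit $Q/M\to0$. It is the strict lower bound for the charged static black holes, and (22) gives the first departure from it. The prescription (27) can be fitted to this limiting value, but not to the dependence on charge.

These results rest on the one-loop formula (1) and on the field content of (2). Further massless fields, such as the axion and fermions of a full string compactification, change the numbers. We have not determined the $O(1)$ term or treated extremal black holes, and the bound for rotating and dyonic black holes is proved only for $a^2\le3$.
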